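\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\an{{\rm an}}
\def\trop{{\rm trop}}
\def\Trop{{\rm Trop}}
\def\supp{{\rm supp}}
\def\red{{\rm red}}
\def\ch{{\rm ch}}
\def\Xan{X^{\rm an}}
\def\Yan{Y^{\rm an}}
\def\Xcal{{\mathscr X}}
\def\Ycal{{\mathscr Y}}
\def\Lcal{{\mathscr L}}
\def\Acal{{\mathscr A}}
\def\Bcal{{\mathscr B}}
\def\Ocal{{\mathscr O}}
\def\Tcal{{\mathscr T}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\title[Numerical classes and fibre integrals]{Numerical classes and fibre integrals in non-archimedean Arakelov geometry}
\author{Claude}
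\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and K\"unnemann have shown that a top wedge product of first Chern $\delta$-forms of formal metrics is a Chambert-Loir measure. We extend this comparison to all degrees and all numerical classes on special fibres of models. It becomes an isomorphism onto the algebra of $\delta$-forms given by tropical cycles, under which nef classes correspond to positive forms. We then prove that $\delta$-forms can be integrated along the fibres of any flat morphism. For a dominant morphism of varieties, push-forward preserves $\delta$-forms if and only if the fibres form a family of cycles. We deduce a Poincar\'e--Lelong formula for local heights in such families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

There are two languages for the contribution of a finite place to Arakelov theory. In the algebraic theory of Bloch, Gillet and Soul\'e \cite{BGS}, a closed form is a Chow cohomology class on the special fibre of a model. In the analytic theory of Chambert-Loir and Ducros \cite{CD}, forms live on the Berkovich space and come from tropicalizations. Gubler and K\"unnemann \cite{GK} allowed tropical cycles as coefficients and so obtained $\delta$-forms. Their main comparison theorem states that, on a proper variety of dimension $n$,
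\[
c_1(\overline L_1)\wedge\dots\wedge c_1(\overline L_n)=\sum_W\deg_{\Lcal_1,\dots,\Lcal_n}(W)\,\delta_{\xi_W}.\tag{MA}
\]
Here the metrics come from line bundles $\Lcal_i$ on a formal model with reduced special fibre, $W$ runs over the components of this fibre, and $\xi_W$ is the point reducing to the generic point of $W$ \cite[Theorems 0.3, 10.5]{GK}. A version for currents was first proved in \cite{CD}. Together with the Poincar\'e--Lelong formula, (MA) gives an analytic description of local heights \cite[Theorems 0.2, 0.4]{GK}.

Mihatsch \cite{Mi1,Mi2} has since enlarged the algebra of $\delta$-forms and extended it to analytic spaces; see also Cai \cite{Ca}. We use Mihatsch's $\delta$-forms, which include those of \cite{GK}. Recent applications to local heights and to toric metrics are given in \cite{BGK,Li}.

Formula (MA) concerns products of line bundles, in top degree, on a single variety. In this paper we remove these three restrictions.

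Let $X$ be a proper variety over an algebraically closed, complete, non-trivially valued non-archimedean field $K$. Let $\Tcal^*(X)$ be the algebra of $\delta$-forms on $\Xan$ which are locally given by tropical cycles with constant real weights, rational over the value group. For a formal model $\Xcal$, let $N^p(\Xcal_s)$ be the space of real linear forms on the $p$-cycles of the special fibre which, on each irreducible component, are given by a Chow cohomology class. In Section \ref{secnum} we prove:

\begin{thm}\label{A}
There is a unique family of homomorphisms of graded $\R$-algebras
\[
\omega\colon\varinjlim_{\Xcal}N^*(\Xcal_s)\longrightarrow\Tcal^*(X),
\]
compatible with pull-back along morphisms of proper varieties, such that:
\begin{itemize}
\item[(a)] $\omega(c_1(\Lcal|_{\Xcal_s}))=c_1(\overline L)$ for every line bundle $\Lcal$ on a model $\Xcal$;
\item[(b)] $\omega(c)=\sum_Wc(W)\,\delta_{\xi_W}$ if $\Xcal_s$ is reduced and $c$ has degree $\dim X$.
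\end{itemize}
It has the following further properties:
\begin{itemize}
\item[(c)] $\omega$ is an isomorphism;
\item[(d)] $c$ is nef on a closed subset $V$ of $\Xcal_s$ if and only if $\omega(c)$ is positive on $\red^{-1}(V)$.
\end{itemize}
\end{thm}

Formula (MA), which we use in the proof, is the case of (b) where $c$ is a product of classes as in (a). In the theorem, $c$ need not lift from the special fibre, $X$ may be singular, and no resolution of singularities is assumed. In particular, every closed form in the sense of Bloch--Gillet--Soul\'e defines a $\delta$-form, which vanishes exactly if the class is numerically trivial. For $c=c_1(\Lcal)$, the positivity criterion is due to Gubler and K\"unnemann \cite{GK2}. The toric prototype of (c) is the theorem of Fulton and Sturmfels \cite{FS}.

In Section \ref{secfib} we pass to families.

\begin{thm}\label{B}
Let $\pi\colon X\to Y$ be a flat morphism of pure relative dimension $d$ between analytic spaces without boundary. Let $\alpha$ be a $\delta$-form of bidegree $(p,q)$ on $X$ whose support is proper over $Y$. Then there is a unique $\delta$-form $\pi_*\alpha$ of bidegree $(p-d,q-d)$ on $Y$ with
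\[
\int_X\alpha\wedge\pi^*\eta=\int_Y\pi_*\alpha\wedge\eta
\]
for all compactly supported $\delta$-forms $\eta$. Its formation commutes with every base change $Y'\to Y$ of such spaces.
\end{thm}

The isomorphism $\omega$ takes flat push-forward of Chow cohomology classes to $\pi_*$ (Proposition \ref{relMA}). This is the relative form of (MA).

The closest earlier result is the theorem of Chambert-Loir and Ducros on continuity and smoothness of fibre integrals of their forms, an analogue of a theorem of Stoll, in the revised version of \cite{CD}. Continuity of fibrewise integrals in flat projective families is also proved in \cite[\S 3.2]{GSYY}. Push-forward of $\delta$-forms along affine maps of real vector spaces is treated in \cite{Mi1,Ca}. The point of Theorem \ref{B} is that the whole algebra of $\delta$-forms is preserved, however singular the fibres are.

In Section \ref{seccyc} we determine exactly how far flatness can be weakened. We call a dominant morphism of varieties a \emph{family of cycles} if its general fibre has a unique limit cycle $[X_y]$ at every $y\in Y(K)$ (Definition \ref{deffam}).

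\begin{thm}\label{C}
Let $\pi\colon X\to Y$ be a dominant morphism of varieties and $d=\dim X-\dim Y$. The following are equivalent:
\begin{itemize}
\item[(a)] For every $\delta$-form $\alpha$ on $\Xan$ with support proper over $\Yan$, the functional $\eta\mapsto\int\alpha\wedge\pi^*\eta$ is given by a $\delta$-form $\pi_*\alpha$ on $\Yan$.
\item[(b)] For every smooth $(d,d)$-form $\alpha$ with compact support, the function $y\mapsto\int_{X_y}\alpha$, defined on the $K$-points of the largest open subset of $Y$ over which $\pi$ is flat, extends continuously to $\Yan$.
\item[(c)] $\pi$ is a family of cycles.
\end{itemize}
In this case $(\pi_*\alpha)(y)=\int_{[X_y]}\alpha$ for $\alpha$ of bidegree $(d,d)$ and $y\in Y(K)$. If $Y$ is normal, the conditions hold if and only if all fibres have dimension at most $d$.
\end{thm}

In Section \ref{secht} we apply this to local heights.

\begin{thm}\label{D}
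Let $\pi\colon X\to Y$ be a proper family of $d$-cycles. Let $D_0,\dots,D_d$ be Cartier divisors on $X$ with piecewise smooth metrics on $L_i=\Ocal(D_i)$, and assume that $Y^\circ=Y\setminus\pi(|D_0|\cap\dots\cap|D_d|)$ is not empty. Then the local height $y\mapsto\lambda_{\hat D_0,\dots,\hat D_d}([X_y])$ extends from $Y^\circ(K)$ to a piecewise smooth function $\lambda$ on $(Y^\circ)^\an$, and
\[
d'd''[\lambda]=\bigl[\pi_*\bigl(c_1(\overline L_0)\wedge\dots\wedge c_1(\overline L_d)\bigr)\bigr]-\delta_{\pi_*(D_0\cdots D_d)}
\]
holds on all compactly supported $\delta$-forms on $\Yan$.
\end{thm}

For $\pi={\rm id}$ this is the Poincar\'e--Lelong formula. For algebraic metrics, the values of $\lambda$ are intersection numbers on models by \cite[Theorem 0.4]{GK}. For flat projective $\pi$, the theorem computes the first Chern $\delta$-form of the metrized Deligne pairing (see \cite{BE}).

\medskip
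\centerline{\sc Notations and Terminology}\nopagebreak
\medskip

The field $K$ has valuation $v=-\log|\ |$, value group $\Gamma$, valuation ring $K^\circ$ and residue field $\tilde K$. Varieties are integral and separated. An \emph{analytic space} is always separated, strictly $K$-analytic, of pure dimension and without boundary. Flatness is meant in the sense of \cite{Du}. We write $\G$ for $\G_m^\an$. A \emph{moment map} is a tuple $f=(f_1,\dots,f_r)$ of invertible functions, and $t_f=(v(f_1),\dots,v(f_r))$. Obvious pull-backs are omitted under integral signs.

\section{Delta-forms on analytic spaces}

In this section, we state the results on $\delta$-forms which will be used and derive two vanishing criteria.

\begin{art}\label{eucl}
We refer to \cite{Mi1,Ca} for the following. The $\delta$-forms on $\R^r$ are the polyhedral currents whose derivatives $d'$ and $d''$ are polyhedral. They form a bigraded differential algebra $B(\R^r)$ with pull-backs along affine maps. It contains the piecewise smooth functions, which act by multiplying coefficients, and the tropical cycles with their stable intersection product. For a piecewise linear function $\phi$, the form $d'd''\phi$ is its corner locus.

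Let $p\colon\R^s\times\R^r\to\R^s$ be the projection. If $\theta\in B(\R^s\times\R^r)$ has support proper over $\R^s$, then $p_*\theta$ is a $\delta$-form and $p_*(\theta\wedge p^*\gamma)=p_*\theta\wedge\gamma$. In coordinates $(w,x)$ on $\R^r\times\R^r$, the diagonal of Allermann and Rau \cite{AR} satisfies
\begin{equation}\label{diag}
\Delta=\bigwedge_{i=1}^rd'd''\max(w_i,x_i),\qquad p_*(\Delta\wedge\gamma(x))=\gamma .
\end{equation}
We call a $\delta$-form \emph{pure} if it is a tropical cycle with smooth weights. Products, pull-backs and $p_*$ preserve purity.
\end{art}

\begin{art}\label{ana}
Let $X$ be an analytic space of dimension $n$. We use the following properties of its sheaf $B$ of $\delta$-forms \cite{Mi2}. For tropical weights, see \cite[\S 7]{Gu2} and \cite{GJR}.

(i) Every $\delta$-form is locally $t_f^*\gamma$ for a moment map $f$ and $\gamma\in B(\R^r)$. It is called pure if $\gamma$ can be chosen pure. The homomorphism $t_f^*$ of bigraded differential algebras depends only on the map $t_f$ and is compatible with affine maps. Every morphism $u$ has a pull-back with $u^*t_f^*=t_{f\circ u}^*$. The sections of $B^{0,0}$ are the piecewise smooth functions, and $B^{p,q}=0$ if $\max(p,q)>n$.

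(ii) A $\delta$-form is by definition a compatible family of polyhedral currents on the skeleta of $X$. In bidegree $(n,n)$ it defines a signed measure, and Stokes' theorem holds. Let $W$ be a compact analytic domain with a moment map $f$ and weighted tropical variety $\Trop(W,f)$. If $\gamma$ has compact support disjoint from $t_f(\partial W)$, then $t_f^*\gamma$ extends by zero to $X$. We call such a form \emph{elementary}. In bidegree $(n,n)$ we have
\[
\int_Xt_f^*\gamma=\int_{\R^r}\gamma\wedge\Trop(W,f).
\]

(iii) The integral over $X$ is the integral over its fundamental cycle $[X]$. For a finite morphism $q$ and a cycle $Z$, we have $\int_Zq^*\eta=\int_{q_*Z}\eta$.

(iv) For a function $F$ which is not a zero divisor and $\eta\in B_c^{n-1,n-1}(X)$, the Poincar\'e--Lelong formula $\int_Xv(F)\,d'd''\eta=-\int_{\{F=0\}}\eta$ holds \cite[Theorem 5.5]{Mi2}.
\end{art}

\begin{art}\label{elem}
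Every $\alpha\in B_c(X)$ is a finite sum of elementary forms with arbitrarily small supports. Indeed, tropical charts form a basis of the topology. So there are finitely many elementary smooth functions $\chi_j=t_{f_j}^*c_j$, on small domains $W_j$ where $\alpha$ comes from $f_j$, such that the interiors of the sets $\{\chi_j=1\}$ cover $\supp(\alpha)$. Then
\[
\alpha=\sum_{J\ne\emptyset}(-1)^{|J|-1}\Bigl(\prod_{j\in J}\chi_j\Bigr)\alpha,
\]
and the term for $J$ is elementary for the moment map $(f_j)_{j\in J}$ on $\bigcap_{j\in J}W_j$. On an algebraic variety we may use the algebraic tropical charts of \cite[4.1]{GK}.
\end{art}

\begin{lem}\label{faith}
{\rm (i)} If $\int_X\beta\wedge\eta=0$ for all $\eta\in B_c(X)$, then the $\delta$-form $\beta$ is zero. In particular, $\beta=0$ if it restricts to zero on all reduced irreducible components.

{\rm (ii)} If $t_f(X)$ lies in a polyhedral set of dimension $<n$, then $t_f^*\gamma=0$ for all $\gamma$ of bidegree $(n,n)$.
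\end{lem}

\begin{proof}
If $\beta\ne0$, then it has a non-zero coefficient on a cell $\sigma$ of the skeleton of some local moment map $f$, and we may take $t_f$ injective on $\sigma$. For a suitable superform $\eta_0$, the measure $\beta\wedge t_f^*\eta_0$ is therefore non-zero. Smooth functions are dense in the compactly supported continuous functions \cite{CD}. This proves (i).

For (ii), let $t_g^*c$ be an elementary function on $W$. We may assume that $g$ extends the tuple $f$, with corresponding projection $p$. Then $\int t_g^*c\cdot t_f^*\gamma=\int\gamma\wedge p_*(c\,\Trop(W,g))$. This is zero, as $p$ is not injective on any cell of dimension $n$. We conclude by (i).
\end{proof}

\begin{lem}\label{rigid}
Let $Z$ be a closed subvariety of a variety $Y$ and $y\in Z^\an$. Then restriction is a bijection between the germs at $y$ of $\delta$-forms on $\Yan$ and on $Z^\an$.
\end{lem}

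\begin{proof}
Germs of invertible functions lift, which gives surjectivity. For injectivity, we may replace $Z$ by the Zariski closure of $y$. After shrinking $Y$, there is a morphism $Y\to\A^k$ whose restriction to $Z$ is \'etale. The projection $Y\times_{\A^k}Z\to Y$ is \'etale, and the diagonal copy of $Z$ contains a point over $y$ with the same completed residue field. At this point the projection is a local isomorphism of analytic spaces \cite[Theorem 3.4.1]{Be}. The second projection thus gives a retraction $\rho$ onto $Z^\an$, defined near $y$.

Let $\beta=t_f^*\gamma$ near $y$. The function $f_i/(f_i\circ\rho)$ has value $1$ at $y$, hence absolute value $1$ near $y$. So $t_f=t_{f\circ\rho}$ and $\beta=\rho^*(\beta|_Z)$ near $y$.
\end{proof}

In particular, a $\delta$-form of top degree on a variety vanishes near every closed subvariety of smaller dimension. It follows that \ref{ana}(iii) holds for all proper morphisms of varieties.

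\section{Numerical classes and Monge--Amp\`ere measures}\label{secnum}

In this section, $X$ is a proper variety of dimension $n$. We show that both sides in Theorem \ref{A} are locally generated by line bundles on models and that they have the same relations.

\begin{art}\label{defnum}
Let $S$ be a proper scheme over $\tilde K$. We write $A^*$ for operational Chow cohomology \cite[Chapter 17]{Fu} with real coefficients. It is commutative, as one checks on smooth alterations \cite{dJ}. An element of $N^p(S)$ is a homomorphism $c\colon Z_p(S)\to\R$ such that every irreducible component $W$ has a class $c_W\in A^p(W)$ with $c(z)=\deg(c_W\cap z)$ for $z\in Z_p(W)$.

Pull-backs are given by $(f^*c)(z)=c(f_*z)$. Products are given on cycles $z$ in $W$ by
\[
(cc')(z)=c(c'_W\cap z)=c'(c_W\cap z).
\]
The two expressions show that this depends only on the restrictions of $c$ and $c'$ to the support of $z$. So $N^*(S)$ is a graded algebra, contravariant in $S$. We call $c$ \emph{nef} on a closed subset $V$ if $c(z)\ge0$ for all effective cycles $z$ in $V$.
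\end{art}

\begin{art}\label{models}
Models are formal $K^\circ$-models as in \cite[8.7]{GK}. They form a directed system, in which the models with reduced special fibre are cofinal, and morphisms extend to suitable models. The reduction map $\red\colon\Xan\to\Xcal_s$ is surjective. The \emph{tube} $\tube V=\red^{-1}(V)$ of a closed subset $V$ is open.

A \emph{model function} is a piecewise linear function on $\Xan$ in the sense of \cite[8.2]{GK}. Equivalently, it is $-\log\|1\|$ for a formal metric on $\Ocal_X$ \cite[8.11]{GK}. Let $U\subseteq X$ be a very affine open subset. Since $\trop_U$ is proper, a compactly supported, piecewise integral $\Gamma$-affine function composed with $\trop_U$ extends by zero to a model function.

Hence, for every $x\in\Xan$, there are model functions $\phi\ge0$ with $\phi(x)>0$ and arbitrarily small support. On a suitable model, $\phi$ comes from an effective vertical Cartier divisor \cite[8.10]{GK}, and $\{\phi>0\}$ is the tube of its support. So tubes form a basis of the topology.
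\end{art}

\begin{definition}
The space $\Tcal^p(X)$ consists of the $\delta$-forms on $\Xan$ which are locally $t_f^*C$, where $C$ is a tropical cycle of codimension $p$ with constant real weights on integral $\Gamma$-affine polyhedra.

A pure $\delta$-form $\beta$ of bidegree $(p,p)$ on an open subset of $\Xan$ is \emph{positive} if, for every tropical chart $(V,\varphi_U)$ on which $\beta=\trop_U^*\gamma$ with $\gamma$ pure, the weights of $\gamma\wedge\Trop(U)$ are non-negative on $\trop_U(V)$. For non-zero rational functions $g=(g_1,\dots,g_{n-p})$ on $X$, we consider the measure
\[
\beta[g]=\beta\wedge\bigwedge_id'd''\max(v(g_i),0)
\]
on the locus where $g$ is invertible.
\end{definition}

\begin{lem}\label{test}
The form $\beta$ is positive (resp.\ zero) if and only if all measures $\beta[g]$ are non-negative (resp.\ zero).
\end{lem}

\begin{proof}
Let $\beta$ be positive and let $\chi\ge0$ be smooth with compact support in a small chart. After shrinking $U$, the function $\chi$ and the $v(g_i)$ factor through $\trop_U$ \cite[5.7]{GK}. Stable intersections of cycles with non-negative weights have non-negative weights by the fan displacement rule. So $\int\chi\,\beta[g]\ge0$.

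Conversely, let $\sigma$ be a maximal cell of $\gamma\wedge\Trop(U)$. Choose $n-p$ torus coordinates $g_i$ whose valuations are coordinates on $\sigma$. The points $w$ of the relative interior at which these valuations lie in $\Gamma$ are dense. Given such a $w$ in $\trop_U(V)$, rescale the $g_i$ so that the valuations vanish at $w$. The mass of $\beta[g]$ on $\trop_U^{-1}(w)$ is then a positive multiple of the weight at $w$. Hence all weights are non-negative (resp.\ zero) if all $\beta[g]$ are. If the weights vanish in all charts, then $\beta=0$ by \ref{ana}(ii), \ref{elem} and Lemma \ref{faith}.
\end{proof}

Let $P$ be a homogeneous real polynomial of degree $p$ in line bundles on a model $\Xcal$. Inserting first Chern classes gives $P_s\in N^p(\Xcal_s)$. Inserting first Chern $\delta$-forms gives $P^\an\in\Tcal^p(X)$.

\begin{lem}\label{key}
Let $V\subseteq\Xcal_s$ be closed. Then $P^\an$ is positive (resp.\ zero) on $\tube V$ if and only if $P_s$ is nef (resp.\ zero) on $V$.
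\end{lem}

\begin{proof}
It suffices to treat positivity, since we may apply it to $\pm P$. Given $g$, choose a blow-up $X'\to X$ on which $g$ is a morphism to $(\P^1)^{n-p}$. Choose a model $\Xcal'$ of $X'$ with reduced special fibre which maps to $\Xcal$ and to the standard model of $(\P^1)^{n-p}$. Where $g_i$ is invertible, $d'd''\max(v(g_i),0)$ is the Chern $\delta$-form of $g_i^*\Ocal(1)$. So (MA) on $X'$ gives
\begin{equation}\label{mass}
P^\an[g]=\sum_WP_s(F_W)\,\delta_{\xi_W}.
\end{equation}
Here $W$ runs over the components of $\Xcal'_s$, and $F_W$ is the push-forward to $\Xcal_s$ of a general fibre of $W\to(\P^1_{\tilde K})^{n-p}$. This cycle is effective and lies in the closure of $\red(\xi_W)$. By Lemma \ref{test}, nefness implies positivity.

For the converse, let $V_0\subseteq V$ be a subvariety of dimension $p$. Blow up a coherent open ideal with zero set $V_0$ and pass to a model with reduced special fibre. There the preimage of $V_0$ is the support of an effective vertical Cartier divisor. By the maximum principle, it is a union of irreducible components. One of them, say $W$, maps onto $V_0$.

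Choose $g$ with $|g_i(\xi_W)|=1$ such that the reductions of the $g_i$ form a transcendence basis of $\tilde K(W)$ over $\tilde K(V_0)$. Choose $\Xcal'$ above this model. The component of $\Xcal_s'$ belonging to $\xi_W$ is generically finite and surjective over $V_0\times(\P^1_{\tilde K})^{n-p}$. By \eqref{mass}, the mass of $P^\an[g]$ at $\xi_W\in\tube V$ is a positive multiple of $P_s(V_0)$.
\end{proof}

\begin{lem}\label{locnum}
Let $c\in N^p(\Xcal_s)$ and $x\in\Xan$. There are a model $\Xcal'\to\Xcal$ and a polynomial $P$ in line bundles on $\Xcal'$ such that $c=P_s$ on the closure of the reduction of $x$ in $\Xcal'_s$.
\end{lem}

\begin{proof}
Let $V$ be the closure of $\red(x)$ in $\Xcal_s$. On $V$, the class $c$ is given by some $a\in A^p(V)$. Choose a smooth projective alteration $V_1\to V$ \cite{dJ}. The pull-back of $a$ is $\ch(E)$ for some $E\in K^0(V_1)_\R$. By flattening \cite{RG}, there is a blow-up $V'\to V$ such that the strict transform $f\colon V_1'\to V'$ is finite and flat, say of degree $e$. Put $F=e^{-1}f_*E\in K^0(V')_\R$.

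Let $Z\subseteq V'$ be a subvariety of dimension $j\le p$. The Riemann--Roch theorem \cite[18.3]{Fu} on $Z$ and on $f^{-1}Z$ gives
\[
\sum_{i\le j}\deg\bigl(\ch_i(F)\cap\tau_i(Z)\bigr)=\chi(Z,F)=\tfrac1e\chi(f^{-1}Z,E)=\tfrac1e\deg\bigl(a\cap\tau_p(f^{-1}Z)\bigr),
\]
where $\tau_i$ is the $i$-dimensional part of the Todd class. The top part of the Todd class is the fundamental cycle. So the right side is $0$ for $j<p$ and $c(Z)$ for $j=p$. By induction on $j$, the class $\ch_j(F)$ is numerically trivial for $j<p$, and $\ch_p(F)=c$ in $N^p(V')$.

After further blow-ups, the bundles occurring in $F$ have filtrations whose quotients are line bundles, and these are differences of effective Cartier divisors. So $c$ is a polynomial in effective Cartier divisors $D$ on the blow-up $b\colon V'\to V$ of a non-zero ideal $J$. For $m\gg0$, the sheaf $I=b_*(J^m\Ocal_{V'}(-D))$ is an ideal of $\Ocal_V$ which generates $J^m\Ocal_{V'}(-D)$. Thus $c$ is a polynomial in invertible sheaves $I\Ocal_{V'}$ for finitely many non-zero ideals $I$, including $J$.

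Lift each $I$ to a coherent open ideal on $\Xcal$ and let $\Xcal'$ be the admissible blow-up of their product. It is an isomorphism near $\red(x)$. The closure of the new reduction of $x$ is the strict transform of $V$, which is $V'$. The lifted ideals give line bundles on $\Xcal'$ restricting to the $I\Ocal_{V'}$.
\end{proof}

\begin{lem}\label{loctrop}
Every $\beta\in\Tcal^p(X)$ is locally of the form $P^\an$.
\end{lem}

\begin{proof}
Near a point $x$ we have $\beta=\trop_U^*C$ for a very affine open subset $U$. Near $\trop_U(x)$, the cycle $C$ is a translate of a weighted rational fan by a $\Gamma$-rational point. Such a weighted fan is a Chow class on a smooth complete toric variety \cite{FS}, and the Chow ring of the latter is generated by toric divisors. So, near $\trop_U(x)$, the cycle $C$ is a polynomial in corner loci of piecewise integral $\Gamma$-affine functions $\phi$.

Replace $\phi$ by $\max(-\psi,\min(\phi,\psi))$, where $\psi(w)=\max(0,R-\max_i|w_i|)$ and $R\in\Gamma$ is large. This does not change $\phi$ near $\trop_U(x)$ and makes its support compact. By \ref{models} it defines a model function.
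\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Call $(\Xcal',V,P)$ a presentation of $c$ if $\Xcal'$ dominates $\Xcal$, the subset $V\subseteq\Xcal'_s$ is closed, and $c=P_s$ on $V$. We set $\omega(c)=P^\an$ on $\tube V$. These tubes cover $\Xan$ by Lemma \ref{locnum}. Two presentations give the same form on the intersection of their tubes, by Lemma \ref{key} on a common model. So $\omega(c)$ is well defined. Presentations can be added, multiplied and pulled back. Hence $\omega$ is a homomorphism compatible with pull-backs, and (a) is clear.

By compactness, there are finitely many presentations $(\Xcal',V_j,P_j)$ on one model with reduced special fibre such that the $V_j$ cover $\Xcal'_s$. Every subvariety of $\Xcal'_s$ lies in some $V_j$. In top degree, (MA) on each $\tube{V_j}$ gives (b) for $\Xcal'$. If $\Xcal_s$ is reduced, then each of its components is the birational image of exactly one component of $\Xcal'_s$, and $c$ vanishes on the remaining components as they are contracted. This proves (b).

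Nefness is preserved and detected by proper surjective pull-back, and positivity is local by Lemma \ref{test}. So (d) follows from Lemma \ref{key}, applied to the intersections of the $V_j$ with the preimage of $V$. Applying (d) to $\pm c$ shows that $\omega$ is injective.

Let $\beta\in\Tcal^p(X)$. By Lemma \ref{loctrop} and \ref{models}, there are a model $\Xcal$, finitely many closed subsets $V_j$ covering $\Xcal_s$, and polynomials $P_j$ with $\beta=P_j^\an$ on $\tube{V_j}$. By Lemma \ref{key}, $P_{j,s}=P_{k,s}$ on $V_j\cap V_k$. Therefore $c(Z)=P_{j,s}(Z)$ for subvarieties $Z\subseteq V_j$ defines $c\in N^p(\Xcal_s)$, and $\omega(c)=\beta$. This proves (c).

Finally, (a), (b), multiplicativity and compatibility with pull-backs determine all measures $\omega(c)[g]$, as in \eqref{mass}. Uniqueness follows from Lemma \ref{test}.
\end{proof}

\section{Integration along the fibres}\label{secfib}

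In this section, we prove Theorem \ref{B}. We treat tori, finite morphisms and the affine line in turn, and then reduce the general case to these.

\begin{art}\label{deffib}
Let $\pi$ and $\alpha$ be as in Theorem \ref{B}. We call $\beta\in B(Y)$ a \emph{fibre integral} of $\alpha$ if
\begin{equation}\label{fib}
\int_{X\times_YY'}\alpha\wedge\eta=\int_{Y'}\beta\wedge\eta
\end{equation}
for all morphisms $Y'\to Y$ of analytic spaces and all $\eta\in B_c(Y')$. By Lemma \ref{faith}, the case $Y'=Y$ determines $\beta$, and $\supp(\beta)\subseteq\pi(\supp(\alpha))$. So Theorem \ref{B} amounts to the existence of fibre integrals.

Existence is local on $Y$ by uniqueness and \ref{elem}. Fibre integrals are linear in $\alpha$, and they do not change if $X$ is replaced by an open subset containing $\supp(\alpha)$. Using a cut-off function, we see that \eqref{fib} holds whenever $\supp(\eta)$ meets the preimage of $\pi(\supp(\alpha))$ in a compact set. Hence fibre integrals are transitive for compositions.
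\end{art}

\begin{lem}\label{torus}
Let $h$ be a moment map on $Y$ and let $\theta\in B(\R^s\times\R^r)$ be supported in the product of $\R^s$ and a compact set. Then $(t_h\times\trop)^*\theta$ on $Y\times\G^r$ has the fibre integral $t_h^*p_*\theta$.
\end{lem}

\begin{proof}
The situation is stable under base change, so let $Y'=Y$. We may assume that $\eta=t_f^*\gamma$ is elementary on $W$. After adding variables on which the forms do not depend, we have $f=h$. For a large closed polyannulus $A$, the tropical variety of $W\times A$ is the product of $\Trop(W,f)$ and a large box. So \eqref{fib} is the projection formula
\[
\int\theta\wedge p^*\bigl(\gamma\wedge\Trop(W,f)\bigr)=\int p_*\theta\wedge\gamma\wedge\Trop(W,f).\qedhere
\]
\end{proof}

The sheets of a finite morphism cannot be numbered continuously, but the values of a function on them can be sorted. The next lemma shows that this loses no information. It is a tropical form of an identity of B\l ocki \cite{Bl}.

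\begin{lem}\label{sort}
Let $\phi_1,\dots,\phi_e$ be piecewise linear functions on a real vector space, with pointwise rearrangement $\phi^{(1)}\ge\dots\ge\phi^{(e)}$. Then $\sum_j(d'd''\phi_j)^r=\sum_j(d'd''\phi^{(j)})^r$ for all $r$.
\end{lem}

\begin{proof}
Sorting is a fixed sequence of replacements of two functions by their maximum and minimum. So let $e=2$. Put $u=\phi_1-\phi_2$ and $u^\pm=\max(\pm u,0)$. The support of $d'd''u^+$ lies in $\{u\ge0\}$, so $u^-d'd''u^+=0$. Applying $d'd''$, we get
\[
d'd''(\phi^{(1)}-\phi_1)\wedge d'd''(\phi^{(1)}-\phi_2)=0.
\]
Since $\phi^{(1)}+\phi^{(2)}=\phi_1+\phi_2$, the pairs $(d'd''\phi_1,d'd''\phi_2)$ and $(d'd''\phi^{(1)},d'd''\phi^{(2)})$ have the same sum and the same product. Hence they have the same power sums.
\end{proof}

\begin{prop}\label{finite}
Fibre integrals exist for finite flat morphisms.
\end{prop}

\begin{proof}
We work near $y_0\in Y$. After shrinking $Y$ and treating the points over $y_0$ separately, we may assume that $\pi$ has constant degree $e$ and that $\alpha=t_g^*\gamma$, where $g=(g_1,\dots,g_r)$ is a moment map on $X$ and $\gamma$ has compact support. For $I\subseteq\{1,\dots,r\}$ put $\psi_I(w,x)=\sum_{i\in I}\max(w_i,x_i)$. For $y\in Y$, let $z_1,\dots,z_e$ be the geometric points of the fibre, listed with multiplicities.

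\medskip\noindent
{\it First step: Near $y_0$ there are a moment map $h$ and piecewise linear functions $\Psi_{I,k}$ on $\R^s\times\R^r$ such that $\Psi_{I,k}(t_h(y),x)$ is the $k$-th largest of the numbers $\psi_I(t_g(z_j),x)$.}

\medskip
Fix $I$ and put $g_J=\prod_{i\in J}g_i$ for $J\subseteq I$. In variables $U$ and $U_J$, the norm of $U+\sum_Jg_J^{-1}U_J$ is a homogeneous polynomial of degree $e$ with coefficients $a_m\in\Ocal(Y)$. Gauss norms are multiplicative. So for all real $\mathbf u=(u,(u_J)_J)$ we have
\[
\max_m\bigl(\langle m,\mathbf u\rangle-v(a_m(y))\bigr)=\sum_{j=1}^e\max\Bigl(u,\max_J\bigl(u_J+v(g_J(z_j))\bigr)\Bigr).
\]
The coefficients of the pure powers are invertible. A term whose coefficient is smaller than all of these does not affect the left side. Near $y_0$ we may therefore replace every $a_m$ which vanishes at $y_0$ by a small non-zero constant. The resulting functions, for all $I$, form the moment map $h$.

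Substituting $u_J=\sum_{i\in I\setminus J}x_i$, we get
\[
\max_{0\le k\le e}\bigl((e-k)u+A_k(t_h(y),x)\bigr)=\sum_{j=1}^e\max\bigl(u,\psi_I(t_g(z_j),x)\bigr)
\]
with piecewise linear functions $A_k$. So the sorted values are the successive slopes of the least concave majorant of $k\mapsto A_k$. These slopes are piecewise linear in $(A_0,\dots,A_e)$, which proves the first step. We define
\[
\Theta=\frac1{r!}\sum_I(-1)^{r-|I|}\sum_{k=1}^e(d'd''\Psi_{I,k})^r,\qquad\beta=t_h^*p_*(\Theta\wedge\gamma(x)).
\]

\medskip\noindent
{\it Second step: Let $q\colon T\to Y$ be a morphism and let $s_1,\dots,s_e\colon T\to X$ be $Y$-morphisms which list the geometric fibres with multiplicities. Then $q^*\beta=\sum_js_j^*\alpha$.}

\medskip
On $T\times\G^r$, the functions $\Psi_{I,k}(t_{h\circ q},x)$ are the rearrangement of the functions $\psi_I(t_{g\circ s_j},x)$. We use Lemma \ref{sort} and the identity $r!\,b_1\cdots b_r=\sum_I(-1)^{r-|I|}(\sum_{i\in I}b_i)^r$ for commuting elements $b_i$. They give
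\[
(t_{h\circ q}\times\trop)^*\Theta=\sum_j(t_{g\circ s_j}\times\trop)^*\Delta .
\]
Now multiply by $\gamma(x)$ and take fibre integrals over $T$. The claim follows from Lemma \ref{torus} and \eqref{diag}.

\medskip\noindent
{\it Third step: The form $\beta$ satisfies \eqref{fib}.}

\medskip
The conclusion of the first step is stable under base change, so let $Y'=Y$. We may assume that $Y$ is the interior of an affinoid with algebra $\Acal$, over which $X$ is given by a finite flat algebra $\Bcal$. By flatness and \ref{ana}(iii), both sides of \eqref{fib} are additive in the fundamental cycle of $\Acal$. So we may assume that $\Acal$ is a domain.

Let $F$ be a finite normal extension of ${\rm Frac}(\Acal)$, of degree $m$, containing the residue fields of $\Bcal\otimes{\rm Frac}(\Acal)$. The normalization $q\colon T\to Y$ in $F$ is finite. The $\Acal$-homomorphisms $\Bcal\to F$, counted with multiplicities, give morphisms $s_j\colon T\to X$. Their product is the norm, so they list the fibres, and $\sum_j(s_j)_*[T]=m[X]$. By \ref{ana}(iii) and the second step,
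\[
m\int_X\alpha\wedge\eta=\sum_j\int_Ts_j^*\alpha\wedge\eta=\int_T\beta\wedge\eta=m\int_Y\beta\wedge\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{line}
Fibre integrals exist for $X=\A^1_Y\to Y$.
\end{prop}

\begin{proof}
Let $z$ be the coordinate. We first reduce to forms
\begin{equation}\label{split}
\alpha=(t_h,v(z_1),\dots,v(z_m))^*\theta,\qquad z_i=z-a_i,\quad a_i\in\Ocal(Y),
\end{equation}
where $m\ge1$, $h$ is a moment map on $Y$, and $\theta$ is supported in the product of $\R^s$ and a compact set.

Let $\Acal$ be the algebra of an affinoid neighbourhood of $y_0\in Y$ and let $x$ lie over $y_0$. Polynomials in $\Acal[z]$ define the topology near $x$, and their quotients are dense in the completed residue field of $x$. On a bounded region, adding a small term $\varepsilon z^N+\varepsilon'$ turns any polynomial into a constant multiple of a monic one which does not vanish at $x$. Hence $x$ has arbitrarily small tropical charts given by non-constant monic polynomials, and $\alpha$ comes from such a chart near $x$. By the argument in \ref{elem}, we may shrink $Y$ and assume that $\alpha=t_F^*\gamma$, where $F$ is a tuple of non-constant monic polynomials and $\gamma$ has compact support.

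These polynomials split over a finite flat cover $q\colon Y_1\to Y$ of constant degree $e>0$. If the pull-back of $\alpha$ has a fibre integral $\beta_1$ on $Y_1$, then $e^{-1}q_*\beta_1$ is a fibre integral of $\alpha$, by Proposition \ref{finite} and \ref{ana}(iii). Locally on $Y_1$, the pull-back of $\alpha$ has the shape \eqref{split}.

We now use induction on $m$. The case $m=1$ is Lemma \ref{torus}. For $m>1$, we eliminate $z_m$ by an analytic version of Mikhalkin's tropical modification \cite{Mk}. Choose $R$ such that the last $m$ coordinates satisfy $x_i<R$ on $\supp(\theta)$. For $i<m$ put $b_i=a_i-a_m$. After shrinking $Y$, each $b_i$ either satisfies $v(b_i)>R$, or is invertible and may be included in $h$. On $X^\circ=\{v(z_i)<R\text{ for all }i<m\}$ we therefore have
\[
\phi:=\max_{i<m}\min\bigl(v(z_i),v(b_i)\bigr)=\Phi\bigl(t_h,v(z_1),\dots,v(z_{m-1})\bigr)
\]
for a piecewise linear function $\Phi$. Since $z_m=z_i+b_i$, we have $v(z_m)\ge\phi$. Where this inequality is strict, $v(z_i)=v(b_i)$ for all $i<m$.

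Put $\theta_1=-p_*\bigl(d'd''\min(x_m,\Phi)\wedge\theta\bigr)$, where $p$ forgets $x_m$. It defines a form $\alpha_1$ of the shape \eqref{split} with $m-1$ linear factors. It remains to show that $\int\alpha\wedge\eta=\int\alpha_1\wedge\eta$ after every base change. All our choices are stable under base change, so let $Y'=Y$ and $n=\dim Y$.

On $X^\circ\times\G$, with coordinate $S$ on $\G$, consider the compactly supported form
\[
\vartheta=(t_h,v(z_1),\dots,v(z_{m-1}),v(S))^*\theta\wedge\eta .
\]
We may assume that it has bidegree $(n+1,n+1)$. The Poincar\'e--Lelong formula gives
\[
\int_X\alpha\wedge\eta=-\int_{X^\circ\times\G}v(S-z_m)\,d'd''\vartheta .
\]
On the open set where $v(S-z_m)>\min(v(S),v(z_m))$, we have $v(S)=v(z_m)$, so $\vartheta$ is locally pulled back from $X^\circ$. On the open set where $v(z_m)>\phi$, we have $v(z_i)=v(b_i)$ for $i<m$, so $\vartheta$ is locally pulled back from $Y\times\G$. Both spaces have dimension $n+1$. Hence $d'd''\vartheta$ vanishes on both open sets, and $v(S-z_m)=\min(v(S),\phi)$ on its support. By Stokes' theorem and Lemma \ref{torus},
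\[
\int_X\alpha\wedge\eta=-\int_{X^\circ\times\G}d'd''\min(v(S),\phi)\wedge\vartheta=\int_X\alpha_1\wedge\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
As the problem is local on $Y$, we may assume that $\alpha$ has compact support. It suffices to find for each $x\in X$ a neighbourhood $V$ such that $\chi\alpha$ has a fibre integral for all smooth $\chi$ with compact support in $V$. Let $y=\pi(x)$ and write $\alpha=t_g^*\gamma$ near $x$. For a set $I$ of $d$ indices, let $g_I$ be the corresponding subtuple of $g$.

\medskip\noindent
{\it Case 1: There is an $I$ with $|\sum_mb_mg_I^m(x)|=\max_m|b_mg_I^m(x)|$ for all polynomials over $\mathscr H(y)$.}

\medskip
Then $x$ is an Abhyankar point of the $d$-dimensional fibre $X_y$. Its local ring in the fibre is artinian, hence Cohen--Macaulay. At a point where the fibre is Cohen--Macaulay, a flat morphism is locally finite and flat over an affinoid domain of a smooth $Y$-space \cite[Theorem 8.4.6]{Du}. As $x$ is not a boundary point, its image is an interior point of this domain. A smooth $Y$-space of relative dimension $d$ is locally finite \'etale over an open subset of $\A^d_Y$. So some neighbourhood $V$ of $x$ is finite and flat over an open subset of $\A^d_Y$. We conclude by Propositions \ref{finite} and \ref{line} and transitivity.

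\medskip\noindent
{\it Case 2: For every $I$, some polynomial satisfies $|\sum_mb_mg_I^m(x)|<\max_m|b_mg_I^m(x)|$.}

\medskip
By approximation, we may take the non-zero $b_m$ to be invertible functions near $y$. The strict inequalities then hold on a neighbourhood $V$ of $x$. So at every point of $V$, and for every $I$, there are $m\ne m'$ with
\[
\langle m-m',t_{g_I}\rangle=v(b_{m'})-v(b_m).
\]
For fixed values of the right sides, these conditions confine $t_g$ to finitely many affine subspaces, none of which surjects onto a coordinate space $\R^d$. These subspaces have dimension $<d$.

This remains true after a base change $Y'\to Y$. Locally write $\eta=t_f^*\gamma'$, where $f$ contains all the $b_m$. Then the image of $V\times_YY'$ under $t_{(f,g)}$ lies locally in a polyhedral set of dimension $<\dim Y'+d$. By Lemma \ref{faith}(ii), the top degree part of $\alpha\wedge\eta$ vanishes on $V\times_YY'$. Hence $0$ is a fibre integral of $\chi\alpha$.
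\end{proof}

\begin{art}\label{props}
By uniqueness and Stokes' theorem, $\pi_*$ commutes with $d'$ and $d''$, and $\pi_*(\alpha\wedge\pi^*\eta)=\pi_*\alpha\wedge\eta$. Base change to $y\in Y(K)$ gives $(\pi_*\alpha)(y)=\int_{X_y}\alpha$ in bidegree $(d,d)$. The construction only uses pull-backs, the maps $p_*$, and multiplication by smooth functions and tropical cycles. Hence $\pi_*$ takes pure forms to pure forms.
\end{art}

\begin{prop}\label{relMA}
Let $\pi\colon X\to Y$ be a morphism of proper varieties which extends to a flat morphism $\Pi\colon\Xcal\to\Ycal$ of models. For $c\in A^p(\Xcal_s)$, let $\Pi_*c$ be the class with $\Pi_*c\cap z=\Pi_*(c\cap\Pi^*z)$. Then $\pi_*\omega(c)=\omega(\Pi_*c)$.
\end{prop}

\begin{proof}
Both sides are pure, so we compare the measures of Lemma \ref{test}. Given $g$ on $Y$, we make a base change to a model with reduced special fibre on which $g$ is a morphism, as in the proof of Lemma \ref{key}, and multiply $c$ by the classes of the $g_i^*\Ocal(1)$. This reduces us to the case where $p=\dim X$ and $\Ycal_s$ is reduced.

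Let $\Xcal'\to\Xcal$ be the finite model with reduced special fibre. The cycle $[\Xcal'_s]$ pushes forward to $[\Xcal_s]=\Pi^*[\Ycal_s]$ (see \cite[Lemma 13.21]{Gu1}). By flatness, each component $W$ of $\Xcal'_s$ maps onto a component $V$ of $\Ycal_s$, and then $\pi(\xi_W)=\xi_V$. By Theorem \ref{A}(b), both sides are equal to $\sum_V\deg(c\cap\Pi^*V)\,\delta_{\xi_V}$.
\end{proof}

\section{Descent and families of cycles}\label{seccyc}

In this section, we show that $\delta$-forms descend along proper surjections. Combined with flattening, this gives Theorem \ref{C}. For descent of piecewise linearity along finite flat morphisms, compare \cite[Proposition 5.10]{GJR}.

\begin{prop}\label{descent}
Let $q\colon Y'\to Y$ be a proper surjective morphism of varieties. Let $\beta'$ be a $\delta$-form on $(Y')^\an$ whose two pull-backs agree on every reduced irreducible component of $Y'\times_YY'$. Then $\beta'=q^*\beta$ for a unique $\delta$-form $\beta$ on $\Yan$.
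\end{prop}

\begin{proof}
We prove existence and uniqueness near a point $y\in\Yan$. Let $Z$ be its Zariski closure. After replacing $Y$ by a Zariski neighbourhood of $y$, there is a closed subvariety $Z'\subseteq Y'$ such that $f\colon Z'\to Z$ is finite and flat of degree $e>0$. Any solution $\beta$ restricts on $Z$ to $\beta_0=e^{-1}f_*(\beta'|_{Z'})$. By Lemma \ref{rigid}, the germ of $\beta_0$ at $y$ has a unique extension $\beta$ to $\Yan$. This gives uniqueness.

Let $T$ be a reduced component of $q^{-1}(Z)$. By assumption and Lemma \ref{faith}(i), the two pull-backs of $\beta'$ to $T\times_ZZ'$ agree. Base change for $f_*$ along $T\to Z$ therefore shows that $\beta_0$ pulls back to $\beta'|_T$. By Lemma \ref{rigid}, $\beta'-q^*\beta$ vanishes near every point over $y$. As $q$ is proper, it vanishes over a neighbourhood of $y$.
\end{proof}

\begin{definition}\label{deffam}
Let $\pi\colon X\to Y$ be a dominant morphism of varieties. By \cite{RG}, there is a blow-up $q\colon Y'\to Y$ such that the strict transform $X'\subseteq X\times_YY'$ is flat over $Y'$. The morphism $X'\to X$ is proper and birational. The \emph{limit cycles} at $y\in Y(K)$ are the cycles $[X'_{y'}]$ on $X$, for $y'\in Y'(K)$ over $y$. They do not depend on $q$, since any two flattenings are dominated by a third. We call $\pi$ a \emph{family of cycles} if there is only one limit cycle at each $y\in Y(K)$, and we denote it by $[X_y]$.
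\end{definition}

This is the condition behind the relative cycles of Suslin and Voevodsky \cite{SV}, where the criterion for a normal base also appears. It holds for flat morphisms and for the normalization of a cusp. It fails for the normalization of a node.

\begin{proof}[Proof of Theorem \ref{C}]
For $\alpha$ as in (a), let $\beta'_\alpha$ be the fibre integral along $X'\to Y'$ of its pull-back to $X'$.

We will use the following observation. Given distinct $d$-dimensional subvarieties $Z_1,\dots,Z_k$ of $X$, there is a compactly supported smooth $(d,d)$-form with integral $1$ over $Z_1$ and $0$ over the others. Indeed, choose rational functions $g_1,\dots,g_d$ restricting to a transcendence basis on $Z_1$, and a point of $Z_1^\an$ over the Gauss point of $\G^d$. Take a multiple of $\chi\bigwedge_id'v(g_i)\wedge d''v(g_i)$, where $\chi\ge0$ is a bump function at this point with support disjoint from the other $Z_j^\an$.

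By Theorem \ref{B} and Lemma \ref{faith}, (a) implies (b). Assume (b), and let $F$ be the continuous extension for $\alpha$. Then $F\circ q=\beta'_\alpha$ on a dense set of $K$-points, hence everywhere. So $\alpha$ has the integral $F(y)$ over every limit cycle at $y$. The observation gives (c).

Assume (c). Let $T$ be a reduced component of $Y'\times_YY'$ and let $X_1,X_2\subseteq X\times_YT$ be the two pull-backs of $X'$. They are flat over $T$ and have the same fibre cycles at all $K$-points. All their components dominate $T$. By generic flatness, the cycle of a general fibre is the sum of the fibre cycles of the components, taken with their multiplicities, and the general fibres of different components have no component in common. Hence $[X_1]=[X_2]$.

By \eqref{fib} and Lemma \ref{faith}, the two pull-backs of $\beta'_\alpha$ to $T$ agree. Proposition \ref{descent} gives $\beta'_\alpha=q^*\beta$, and
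\[
\int_X\alpha\wedge\eta=\int_{X'}\alpha\wedge\eta=\int_{Y'}\beta'_\alpha\wedge\eta=\int_Y\beta\wedge\eta .
\]
This proves (a). The formula for $(\pi_*\alpha)(y)$ follows from \ref{props} on $Y'$.

Since $X'\to X$ is surjective, the limit cycles at $y$ cover the fibre. So (c) implies that all fibres have dimension at most $d$. Conversely, assume this bound and let $Y$ be normal. Let $Z_1,\dots,Z_k$ be the $d$-dimensional components of the fibre over $y$ and choose $\alpha$ as in the observation. Then $\beta'_\alpha(y')$ is the multiplicity of $Z_1$ in $[X'_{y'}]$. So $\beta'_\alpha$ is continuous on $q^{-1}(y)^\an$ and takes integer values on a dense subset. This space is connected by Zariski's main theorem. Hence the multiplicity is constant. The same applies to the other $Z_j$, which proves (c).
\end{proof}

\section{Local heights in families}\label{secht}

In this section, we keep the hypotheses of Theorem \ref{D}. We write the local height as the integral of a $\delta$-form without singularities and then apply Theorem \ref{C}.

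\begin{art}\label{cut}
Let $s_i$ be the canonical rational section of $L_i$, and put $g_i=-\log\|s_i\|$ and $\omega_i=c_1(\overline L_i)$. Let $Z$ be a subvariety, $s$ a non-zero rational section of $L_i|_Z$, and $\theta$ a compactly supported $\delta$-form on $Z^\an$. Then \ref{ana}(iv) gives
\begin{equation}\label{PL}
\int_Z(-\log\|s\|)\,d'd''\theta=\int_Z\omega_i\wedge\theta-\int_{{\rm div}(s)}\theta .
\end{equation}

Let $C\subseteq\Xan$ be compact and disjoint from $\bigcap_i|D_i|^\an$. A \emph{cut-off system} for $C$ consists of smooth functions $\chi_i$ on $\Xan$ with $\chi_i=1$ near $|D_i|^\an$ and $C\cap\bigcap_i\supp(\chi_i)=\emptyset$. To construct one, cover $C$ by compact sets $C_i$ disjoint from $|D_i|^\an$, and let $1-\chi_i$ be equal to $1$ near $C_i$ with compact support away from $|D_i|^\an$.

The function $\phi_i=(1-\chi_i)g_i$ is piecewise smooth on $\Xan$. The metric with $-\log\|s_i\|'=\chi_ig_i$ has the Chern form $\omega_i'=\omega_i-d'd''\phi_i$, which is supported in $\supp(\chi_i)$. We abbreviate $\omega_{>i}=\omega_{i+1}\wedge\dots\wedge\omega_d$, and similarly for other ranges. Then
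\[
G=\sum_{i=0}^d\phi_i\,\omega'_{<i}\wedge\omega_{>i}\qquad\text{satisfies}\qquad d'd''G=\omega_{\ge0}-\omega'_{\ge0}.
\]
\end{art}

\begin{lem}\label{height}
Let $Z$ be a proper subvariety of dimension $d$ with $Z^\an\subseteq C$. Then $\int_ZG$ does not depend on the cut-off system. For the $\delta$-metrics of \cite{GK}, it is the local height $\lambda_{\hat D_0,\dots,\hat D_d}(Z)$ defined there.
\end{lem}

\begin{proof}
Exchanging the indices $i$ and $i+1$ changes $G$ by the product of a closed form and $\phi_id'd''\phi_{i+1}-\phi_{i+1}d'd''\phi_i$. By Stokes' theorem, $\int_ZG$ is symmetric in the indices. So we may assume that $Z\not\subseteq|D_0|$.

Write $G=\phi_0\,\omega_{>0}+\omega_0'\wedge G_1$, where $G_1$ is the analogous form for the indices $1,\dots,d$. We apply \eqref{PL} to the metric $\|\ \|'$ on $L_0$ and to $\theta=G_1$. Since $\chi_0\,\omega'_{>0}=0$ on $Z^\an$, we get
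\[
\int_ZG=\int_{D_0\cdot Z}G_1+\int_Zg_0\,\omega_{>0}.
\]
Here $\chi_1,\dots,\chi_d$ is a cut-off system for $(|D_0|\cap Z)^\an$, and the first term is absent for $d=0$. The local height of \cite{GK} is also symmetric and satisfies the same induction formula \cite[12.3, 12.4]{GK}. Both claims follow by induction on $d$.
\end{proof}

For arbitrary piecewise smooth metrics, we take $\int_ZG$ as the definition of the local height and extend it linearly to cycles.

\begin{proof}[Proof of Theorem \ref{D}]
Let $C_0\subseteq(Y^\circ)^\an$ be compact and choose a cut-off system for $C=\pi^{-1}(C_0)$. By Theorem \ref{C} and Lemma \ref{height}, the piecewise smooth function $\pi_*G$ is the local height of $[X_y]$ at all $K$-points $y$ of $C_0$. As $K$-points are dense, these functions glue on the interiors of the sets $C_0$ to a piecewise smooth function $\lambda$.

Let $n=\dim Y$ and $\eta\in B_c^{n-1,n-1}(\Yan)$. By Lemma \ref{rigid}, $d'd''\eta$ has compact support in $(Y^\circ)^\an$. Take for $C_0$ a compact neighbourhood of this support. Then
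\[
\int_Y\lambda\,d'd''\eta=\int_XG\wedge d'd''\eta=\int_Y\pi_*(\omega_{\ge0})\wedge\eta-\int_X\omega'_{\ge0}\wedge\eta .
\]
It remains to compute the last integral.

Let $Z\subseteq|D_0|\cap\dots\cap|D_{k-1}|$ be a subvariety of codimension $k\le d$ in $X$. Put $s=s_k|_Z$ if $Z\not\subseteq|D_k|$. Otherwise let $s$ be any non-zero rational section of $L_k|_Z$. In both cases ${\rm div}(s)$ lies in $|D_k|$, and $\log\|s\|'$ vanishes on $Z^\an\setminus\supp(\chi_k)$. Moreover, $Z^\an$ lies in $\supp(\chi_i)$ for $i<k$, and $\omega'_{>k}\wedge d'd''\eta$ is supported in $C\cap\bigcap_{i>k}\supp(\chi_i)$. So the left side of \eqref{PL} vanishes for the metric $\|\ \|'$ and $\theta=\omega'_{>k}\wedge\eta$. We obtain
\[
\int_Z\omega'_{\ge k}\wedge\eta=\int_{{\rm div}(s)}\omega'_{>k}\wedge\eta .
\]
The passage from $Z$ to ${\rm div}(s)$ is intersection with $D_k$ \cite[2.3]{Fu}. After $d+1$ steps starting from $X$, we arrive at an $(n-1)$-cycle on $\bigcap_i|D_i|$ which represents $D_0\cdots D_d$. Its push-forward is a well-defined Weil divisor on $Y$, because $Y\setminus Y^\circ$ has dimension at most $n-1$. Hence $\int_X\omega'_{\ge0}\wedge\eta=\int_{\pi_*(D_0\cdots D_d)}\eta$, which proves the theorem.
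\end{proof}

\end{document}
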